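\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ID}{\gamma^{\text{\tiny{ID}}}}
\newcommand{\lid}{\chi_{\mathrm{lid}}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Identification in tree-like graphs:\\ a linear bound for chordal graphs and a barrier for large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper colouring is locally identifying if any two adjacent vertices with distinct closed neighbourhoods have distinct sets of colours on these neighbourhoods. This is the colouring counterpart of identifying codes. In 2012, Esperet, Gravier, Montassier, Ochem and Parreau conjectured that every chordal graph of clique number $\omega$ has such a colouring with $2\omega$ colours. We prove the conjecture up to a factor of $3/2$: there is always one with $3\omega$ colours, and it can be found in polynomial time. To our knowledge, this is the first bound that is linear, or even polynomial, in $\omega$. We then consider graphs that resemble trees only locally. Foucaud and Lehtil\"a showed that twin-free bipartite graphs of order $n$ without leaves have identifying codes of size at most $n/2$, and asked what can be proved for graphs of large girth. We show that no girth assumption brings the bound close to $n/2$: there are graphs of arbitrarily large girth and without leaves whose identifying codes all have more than $0.51n$ vertices.
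\end{abstract}

\section{Introduction}

In an identification problem, one wants to tell the vertices of a graph apart by what they see in their neighbourhoods. For identifying codes~\cite{KCL98}, a vertex sees the members of a chosen set, which should be small. For locally identifying colourings~\cite{EGMOP12}, it sees colours, there should be few of them, and only adjacent vertices have to be told apart.

Both problems are well understood on trees, and much of the work in the area asks how far the results for trees extend. Foucaud and Lehtil\"a~\cite{FL22} improved the upper bounds for identifying codes of trees, carried their bound over to bipartite graphs, and raised the case of large girth. For colourings, the corresponding open case is that of chordal graphs, which are assembled from cliques along a tree. We address both. Our main result shows that in chordal graphs, local identification costs only a constant factor more than proper colouring. On the other hand, we show that graphs of large girth do not behave like trees.

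\paragraph{Notations and definitions.} Graphs are finite and simple. We write $N[v]$ for the closed neighbourhood of a vertex $v$. Two vertices are \emph{closed twins} if their closed neighbourhoods coincide, and \emph{open twins} if their open neighbourhoods do. A graph with neither is \emph{twin-free}. We write $\ell(G)$ for the number of leaves of $G$, $\omega(G)$ for its clique number, $\alpha(G)$ for its independence number and $\tau(G)=|V(G)|-\alpha(G)$ for its vertex cover number. A graph is \emph{chordal} if it has no induced cycle of length at least~4.

A set $C\subseteq V(G)$ is an \emph{identifying code} if the sets $N[v]\cap C$ are nonempty and pairwise distinct. The least size of such a set is $\ID(G)$. A proper colouring $c$ of $G$ is \emph{locally identifying}, or a \emph{lid-colouring}, if
$$c(N[u])\neq c(N[v])$$
for every edge $uv$ with $N[u]\ne N[v]$. The least number of colours in a lid-colouring is $\lid(G)$.

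For identifying codes, our starting point is the following pair of bounds.

\begin{theorem}[\cite{FL22}]\label{thm:FL}
Let $G$ be a connected graph of order $n\geq3$.
\begin{enumerate}[(a)]
\item If $G$ is bipartite and has no twins of degree at least~2, then $\ID(G)\leq (n+\ell(G))/2$.
\item If $G$ has girth at least~5, then $\ID(G)\leq(5n+2\ell(G))/7$.
\end{enumerate}
\end{theorem}

For colourings, Esperet et al.\ settled two subclasses of chordal graphs and proposed a general bound.

\begin{theorem}[\cite{EGMOP12}]\label{thm:EGMOP}
If $G$ is a $k$-tree or an interval graph, then $\lid(G)\leq2\omega(G)$. Equality holds for the $k$-th power of the path on $2k+2$ vertices.
\end{theorem}

\begin{conjecture}[\cite{EGMOP12}]\label{conj}
Every chordal graph $G$ satisfies $\lid(G)\leq2\omega(G)$.
\end{conjecture}

Foucaud et al.~\cite{FHLPP12} bounded $\lid$ on chordal graphs in terms of both the clique number and the maximum degree. Gon\c{c}alves et al.~\cite{GPP13} proved that $\lid$ is bounded on every class of bounded expansion. This implies that some function of $\omega(G)$ alone is an upper bound for chordal graphs, but the function obtained is far from linear. We know of no earlier polynomial bound.

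\paragraph{Our results.} We prove in Theorem~\ref{thm:main} that every chordal graph satisfies
$$\lid(G)\leq3\omega(G).$$
Together with Theorem~\ref{thm:EGMOP}, this shows that for $\omega\geq2$ the largest lid-chromatic number of a chordal graph with clique number $\omega$ lies between $2\omega$ and $3\omega$. We do not reach the constant~2 of Conjecture~\ref{conj} in general. We obtain it when all maximal cliques have the same size (Proposition~\ref{prop:pure}).

We then turn to the question of~\cite{FL22} on improving Theorem~\ref{thm:FL}(b) for larger girth. The obstruction given there is the odd cycle, whose ratio $\ID/n$ tends to $1/2$, so one might expect Theorem~\ref{thm:FL}(a) to hold approximately when the girth is large. Theorem~\ref{thm:girth} shows that it does not: the ratio can exceed $0.51$ for every girth, even without leaves. The same construction gives a large new family of graphs attaining the bound of Theorem~\ref{thm:FL}(a).

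Chordal graphs are treated in Section~\ref{sec:chordal} and graphs of large girth in Section~\ref{sec:girth}. Section~\ref{sec:conclu} lists what remains open.

\paragraph{Further related work.} Identifying codes in graphs of girth at least~5 were studied in~\cite{BFH15}, and in triangle-free graphs of given maximum degree in~\cite{CFHL24}. Codes that only have to separate adjacent vertices are considered in~\cite{HLL23}. See~\cite{HJL24} for a recent survey.

Our proofs use several earlier ideas. Reserving for each vertex a colour that it never sees is the idea behind the $k$-tree case of Theorem~\ref{thm:EGMOP}. The observation that a new element can be confused with at most one element of an already separated family underlies Bondy's theorem on induced subsets~\cite{B72}. Relating a parameter of a subdivided graph to the independence number of the original graph goes back to Poljak~\cite{P74}, and our estimate of the independence number is that of Bollob\'as~\cite{B81}.

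\section{A linear bound for chordal graphs}\label{sec:chordal}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Every chordal graph $G$ satisfies $\lid(G)\leq3\omega(G)$.
\end{theorem}

Components can be coloured separately, so we fix a connected chordal graph $G$ and put $\omega=\omega(G)$. The plan is to give each vertex $v$ a \emph{zone}, which is a part of a clique tree, and two colours that do not appear in this zone but appear at every point where one can leave it going down. A vertex that starts in the zone then sees one of the two colours exactly when it leaves the zone. This gives a test whose outcome is known before the colouring is chosen, and we show that one such test per vertex is enough. The zones are built so that at most $\omega$ of them overlap at any place.

\subsection{Clique trees}

By a theorem of Gavril~\cite{G74}, there is a tree $\T$ whose nodes are the maximal cliques of $G$ and in which, for each vertex $v$, the nodes containing $v$ form a subtree $T_v$. We say \emph{node} for $\T$ and \emph{vertex} for $G$. Note that $w\in N[v]$ if and only if $T_w$ meets $T_v$. In particular, vertices with the same subtree are closed twins.

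Root $\T$ at any node. The \emph{branch} of a node consists of the node and its descendants. The node of a subtree $S$ closest to the root is denoted by $\tp(S)$, and we write $\tp(v)$ for $\tp(T_v)$. For a non-root node $Q$ with parent $Q^-$, let
$$\In(Q)=Q\setminus Q^-\qquad\text{and}\qquad\Out(Q)=Q^-\setminus Q.$$
Thus $\In(Q)$ is the set of vertices $v$ with $\tp(v)=Q$. Both sets are nonempty, as $Q$ and $Q^-$ are distinct maximal cliques. We fix once and for all a vertex $g(Q)\in\In(Q)$, called the \emph{gate} of $Q$, and a vertex $p(Q)\in\Out(Q)$.

An \emph{exit} of a subtree $S$ is a non-root node $Q\notin S$ with $Q^-\in S$. The branches of the exits of $S$ are pairwise disjoint and disjoint from $S$. A node $Q$ is an exit of $T_v$ if and only if $v\in\Out(Q)$. We will use the following fact twice:
\begin{equation}\label{eq:exit}
\text{if $S,S'$ are subtrees with $\tp(S')\in S$ and $S'\not\subseteq S$, then $S'$ contains an exit of $S$.}
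\end{equation}
To see this, walk down from $\tp(S')$ to a node of $S'\setminus S$, and take the first node outside $S$.

Order the vertices by non-decreasing depth of $\tp(v)$, and break ties by non-increasing number of nodes of $T_v$. Remaining ties are broken arbitrarily. We denote this linear order by $\prec$.

\begin{lemma}\label{lem:order}
Let $y\prec v$ be adjacent vertices. Then $y\in\tp(v)$. If moreover $T_y\neq T_v$, then one of the following holds:
\begin{enumerate}[(i)]
\item $\tp(y)\ne\tp(v)$, the node $\tp(v)$ is not the root, and $y\in\tp(v)^-$;
\item $\tp(y)=\tp(v)$, and some exit of $T_v$ contains $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subtrees $T_y$ and $T_v$ share a node, so both tops lie on the path from the root to this node. Since $\tp(y)$ is not deeper than $\tp(v)$, the subtree $T_y$ contains the path from $\tp(y)$ to $\tp(v)$. This gives $y\in\tp(v)$, and it gives (i) when the tops differ. If the tops are equal, then $T_y$ has at least as many nodes as $T_v$. Hence $T_y\neq T_v$ implies $T_y\not\subseteq T_v$, and (ii) follows from~\eqref{eq:exit}.
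\end{proof}

\subsection{Zones and markers}

We process the vertices in the order $\prec$. For each vertex $v$ we define
\begin{itemize}
\item a subtree $S_v\supseteq T_v$ with $\tp(S_v)=\tp(v)$, called the \emph{zone} of $v$;
\item a set $A_v$ of vertices, and a set $B_v$ of at most one vertex.
\end{itemize}
The vertices of $A_v\cup B_v$ are the \emph{markers} of $v$. Once $u$ has been processed, we say that a vertex $x$ is \emph{enclosed by $u$} if $T_x\subseteq S_u$, and \emph{marked by $u$} if $N[x]$ contains a marker of $u$. We say that $u$ \emph{distinguishes} two vertices if one of them is enclosed by $u$ and the other is marked by $u$.

Suppose that all vertices before $v$ have been processed. We process $v$ in two steps.

\medskip
\noindent\textbf{Step 1: choosing \boldmath{$B_v$}.} Let $Y_v$ be the set of neighbours $y\prec v$ of $v$ such that $T_y\neq T_v$ and no vertex $u\prec v$ distinguishes $y$ and $v$. If $Y_v=\emptyset$, put $B_v=\emptyset$. Otherwise, pick any $y\in Y_v$ and apply Lemma~\ref{lem:order}.
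\begin{itemize}
\item In case (i), put $B_v=\{p(\tp(v))\}$.
\item In case (ii), choose an exit $Q$ of $T_v$ containing $y$, call it the \emph{special exit} of $v$, and put $B_v=\{g(Q)\}$.
\end{itemize}
In both cases, the vertex of $B_v$ lies in a common node with $y$, so it belongs to $N[y]$.

\medskip
\noindent\textbf{Step 2: choosing \boldmath{$S_v$} and \boldmath{$A_v$}.} Start with $S_v=T_v$ and $A_v=\emptyset$. As long as the current subtree $S_v$ has an exit $Q$ that has not yet been examined for $v$, examine it by applying the first of the following rules that is applicable.
\begin{enumerate}[(R1)]
\item If $Q$ is the special exit of $v$, do nothing.
\item If $v$ is the last vertex of $\Out(Q)$ in the order $\prec$, and $Q$ is not the special exit of an earlier vertex, add $g(Q)$ to $A_v$.
\item If some vertex of $\In(Q)\setminus\{g(Q)\}$ belongs to no set $A_u$ with $u\prec v$, add one such vertex to $A_v$.
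\item Otherwise, add the node $Q$ to $S_v$.
\end{enumerate}
The exits of the final zone $S_v$ are exactly the nodes at which $v$ applied (R1), (R2) or (R3).

\begin{lemma}\label{lem:markers}
The following statements hold.
\begin{enumerate}[(a)]
\item Every exit of $S_v$ contains a marker of $v$. The tops of the vertices of $A_v$ are distinct exits of $S_v$.
\item If $w$ is a marker of $v$, then $T_w$ and $S_v$ are disjoint, and some edge of $\T$ joins them.
\item The sets $A_v$ are pairwise disjoint.
\item If $w\in A_v$ and $B_u=\{w\}$, then $w=p(\tp(u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ applies (R1) at $Q$, then $g(Q)\in B_v$. If it applies (R2) or (R3) at $Q$, then exactly one vertex of $\In(Q)$ is added to $A_v$. This proves (a). It also proves (b) for the markers obtained in this way, since their subtrees have their top at an exit of $S_v$. The only other possible marker is $w=p(\tp(v))$. Its subtree contains $\tp(v)^-$ but not $\tp(v)$, so it avoids the branch of $\tp(v)$, which contains $S_v$. Hence (b) holds.

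A gate $g(Q)$ can be added to $A_v$ only when $v$ is the last vertex of $\Out(Q)$. Any other vertex is added only if it is still unused. This proves (c).

For (d), suppose that $w\neq p(\tp(u))$. Then $w=g(Q)$, where $Q$ is the special exit of $u$, and so $u\in\Out(Q)$. As $w\in A_v$, the vertex $v$ applied (R2) at $Q$. Thus $v$ is the last vertex of $\Out(Q)$, and $Q$ is the special exit neither of $v$ nor of an earlier vertex. This is a contradiction.
\end{proof}

The next lemma bounds the overlap of the zones. It is the reason for rule (R2): every gate ends at least one zone.

\begin{lemma}\label{lem:load}
Every node of $\T$ belongs to $S_v$ for at most $\omega$ vertices $v$.
\end{lemma}
\begin{proof}
Let $\sigma(Q)$ be the number of vertices $v$ with $Q\in S_v$. We use induction on the depth of $Q$. If no vertex applied (R4) at $Q$, which is the case for the root, then $Q\in S_v$ holds only for $v\in Q$. Hence $\sigma(Q)=|Q|\leq\omega$.

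Assume now that some vertex applied (R4) at $Q$. At that time every vertex of $\In(Q)\setminus\{g(Q)\}$ had been used, so $|\In(Q)|-1$ distinct vertices applied (R3) at $Q$. Moreover, some vertex applied (R1) or (R2) at $Q$. Indeed, either $Q$ is the special exit of some vertex, which applies (R1), or the last vertex of $\Out(Q)$ applies (R2). Each vertex applies at most one rule at $Q$. Therefore, at least $|\In(Q)|$ zones contain $Q^-$ but not $Q$. The zones containing $Q$ but not $Q^-$ are those of the vertices of $\In(Q)$. It follows that $\sigma(Q)\leq\sigma(Q^-)\leq\omega$.
\end{proof}

We now show that the single marker chosen in Step~1 is enough.

\begin{lemma}\label{lem:distinguish}
If $y\prec v$ are adjacent and $T_y\neq T_v$, then some vertex $u\preceq v$ distinguishes $y$ and $v$.
\end{lemma}
\begin{proof}
We use induction on $v$ along the order $\prec$. By the definition of $Y_v$, it suffices to consider $y\in Y_v$.

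We claim that all vertices of $Y_v$ have the same subtree. Suppose that $y,y'\in Y_v$ and $T_y\ne T_{y'}$. By Lemma~\ref{lem:order}, both vertices lie in $\tp(v)$, so they are adjacent. By induction, some $u\prec v$ distinguishes them. Say that $y$ is enclosed by $u$ and $y'$ is marked by $u$. Then
$$\tp(v)\in T_y\subseteq S_u.$$
If $T_v\subseteq S_u$, then $v$ is enclosed by $u$, and $u$ distinguishes $v$ and $y'$. Otherwise, $T_v$ contains an exit of $S_u$ by~\eqref{eq:exit}. This exit contains a marker of $u$ by Lemma~\ref{lem:markers}(a). So $v$ is marked by $u$, and $u$ distinguishes $v$ and $y$. Both cases contradict the definition of $Y_v$, and the claim follows.

By the claim, all vertices of $Y_v$ have the same closed neighbourhood. By Step~1, this neighbourhood contains the vertex of $B_v$. Thus every vertex of $Y_v$ is marked by $v$. Since $v$ is enclosed by $v$, the vertex $v$ distinguishes itself from every vertex of $Y_v$.
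\end{proof}

\subsection{The colouring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each vertex $v$ we introduce two new symbols $a_v$ and $b_v$. The vertices and the symbols are together called \emph{objects}. Each object has a \emph{support} in $\T$: the support of a vertex $v$ is $T_v$, and the support of both $a_v$ and $b_v$ is $S_v$. Every node lies in at most $\omega$ supports of vertices. By Lemma~\ref{lem:load}, it therefore lies in the supports of at most $3\omega$ objects.

Link $a_v$ to every vertex of $A_v$, and link $b_v$ to the vertex of $B_v$ if there is one. A \emph{bundle} is a connected component of the resulting graph on the objects, and its support is the union of the supports of its members. By Lemma~\ref{lem:markers}(b), the support of a bundle is a subtree of $\T$.

\medskip
\noindent\textbf{Claim.} \emph{The support of a vertex is disjoint from the support of every other object in its bundle.}

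\medskip
Each symbol $b_u$ has at most one link. By Lemma~\ref{lem:markers}(c), each vertex is linked to at most one symbol $a_v$. So a bundle containing a vertex has one of two forms.

In the first form, it consists of a single vertex $w$ and symbols $b_u$ linked to $w$. Here the claim is Lemma~\ref{lem:markers}(b).

In the second form, it consists of a symbol $a_v$, the vertices of $A_v$, and symbols $b_u$ linked to these vertices. If $b_u$ is linked to $w\in A_v$, then $w=p(\tp(u))$ by Lemma~\ref{lem:markers}(d). Thus $\tp(u)$ is a child of a node of $T_w$, and $S_u$ lies in the branch of $\tp(w)$. By Lemma~\ref{lem:markers}(a), the branches of the nodes $\tp(w)$, for $w\in A_v$, are pairwise disjoint and disjoint from $S_v$. Hence the only supports in the bundle that could meet $T_w$ are those of the symbols $b_u$ linked to $w$ itself. These are disjoint from $T_w$ by Lemma~\ref{lem:markers}(b), and the claim is proved.

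\medskip
We now colour the bundles with $3\omega$ colours so that bundles with intersecting supports get different colours. To do so, treat them by non-decreasing depth of the top of their support. When a bundle is treated, the support of each earlier bundle that meets it contains its top. There are at most $3\omega-1$ such bundles, so a colour is available. Give every object the colour of its bundle, and call this colouring $c$. By the claim,
\begin{equation}\label{eq:differ}
\text{$c(w)\ne c(o)$ whenever $w$ is a vertex, $o\neq w$ is an object, and their supports meet.}
\end{equation}
In particular, $c$ is a proper colouring of $G$.

Finally, consider two adjacent vertices with distinct closed neighbourhoods. Their subtrees differ, so by Lemma~\ref{lem:distinguish} we can name them $x$ and $x'$ in such a way that, for some vertex $u$, the vertex $x$ is enclosed by $u$ and $x'$ is marked by $u$. Every marker of $u$ has colour $c(a_u)$ or $c(b_u)$, so one of these colours belongs to $c(N[x'])$. On the other hand, for every $w\in N[x]$ the subtree $T_w$ meets $T_x\subseteq S_u$. By~\eqref{eq:differ}, neither colour belongs to $c(N[x])$. Hence $c(N[x])\neq c(N[x'])$, and $c$ is a lid-colouring of $G$.
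\end{proof}

\subsection{Remarks and consequences}\label{sec:remarks}

A clique tree can be computed in polynomial time, and so can each step of the construction above. Since every proper colouring uses at least $\omega(G)$ colours, we get the following.

\begin{corollary}
A lid-colouring of a chordal graph $G$ with at most $3\omega(G)$ colours can be found in polynomial time. In particular, $\lid$ can be approximated within a factor of~3 on chordal graphs.
\end{corollary}

The proof uses one colour per vertex of a node and two colours per zone, whereas Conjecture~\ref{conj} would allow only one colour per zone. We cannot simply identify $a_v$ with $b_v$. Two vertices $v$ and $v'$ may have $B_v=B_{v'}\neq\emptyset$ while some vertex of $A_v$ is adjacent to $v'$, and then $v'$ would see the colour that it has to avoid. Markers have to be shared only because $\In(Q)$ and $\Out(Q)$ may have different sizes. When they never do, the $k$-tree argument of~\cite{EGMOP12} adapts and gives the conjectured bound.

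\begin{proposition}\label{prop:pure}
If all maximal cliques of a chordal graph $G$ have the same size $\omega$, then $\lid(G)\leq2\omega$.
\end{proposition}
\begin{proof}
We may assume that $G$ is connected. We use the colours $\pm1,\dots,\pm\omega$, and colour the vertices of the root with $1,\dots,\omega$. For each other node $Q$, going down the tree, match $\In(Q)$ bijectively with $\Out(Q)$, and give each vertex of $\In(Q)$ the opposite of the colour of its partner. Every node contains each absolute value exactly once. Hence the colouring $c$ is proper, and $-c(v)\notin c(N[v])$ for every vertex $v$.

Let $u,v$ be adjacent with $N[u]\neq N[v]$, say $T_u\not\subseteq T_v$. Then $T_u$ has two adjacent nodes of which exactly one contains $v$. The other one contains the partner of $v$ across this edge of $\T$, which has colour $-c(v)$. Thus $-c(v)\in c(N[u])$.
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

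We return to identifying codes. For a graph $H$, let $H^{(4)}$ be the graph obtained by replacing every edge of $H$ with a path having four internal vertices. The next lemma shows that an identifying code of $H^{(4)}$ has to pay for a vertex cover of $H$.

\begin{lemma}\label{lem:subdivision}
Let $H$ be a graph with $N$ vertices and $m$ edges, and let $n=N+4m$ be the order of $H^{(4)}$. Then
$$\ID(H^{(4)})\geq2m+\tau(H)=\frac n2+\frac N2-\alpha(H).$$
\end{lemma}
\begin{proof}
Let $C$ be an identifying code of $H^{(4)}$, and let $u\,x_1x_2x_3x_4\,v$ be the path replacing an edge $uv$. The closed neighbourhoods of $x_2$ and $x_3$ differ only in $x_1$ and $x_4$. So one of these two vertices is in $C$, say $x_1$. To dominate $x_3$, the code must also contain one of $x_2,x_3,x_4$. Hence $C$ contains at least two internal vertices of the path.

Suppose that $u,v\notin C$. The closed neighbourhoods of $x_1$ and $x_2$ differ only in $u$ and $x_3$, so $x_3\in C$. By symmetry, $x_2\in C$. In this case $C$ contains at least three internal vertices of the path.

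Let $X=C\cap V(H)$, and let $t$ be the number of edges of $H$ with no end in $X$. We have shown that $|C|\geq2m+|X|+t$. Adding to $X$ one end of each of these $t$ edges gives a vertex cover of $H$, so $|X|+t\geq\tau(H)$.
\end{proof}

\begin{theorem}\label{thm:girth}
For every integer $g$, there is a connected twin-free graph $G$ of girth at least $g$, minimum degree~2 and maximum degree~6 such that $\ID(G)>0.51\,|V(G)|$.
\end{theorem}
\begin{proof}
We may assume that $g\geq5$. We first find a $6$-regular graph of girth at least $g$ with no large independent set, following~\cite{B81}. Let $N$ be a large multiple of $100$ and put $\beta=0.37$. Attach six half-edges to each of $N$ vertices, and pair all half-edges uniformly at random. The expected number of sets of $\beta N$ vertices that span no edge is
$$\binom{N}{\beta N}\cdot\frac{(6(1-\beta)N)!}{(6(1-2\beta)N)!}\cdot\frac{(6(1-2\beta)N-1)!!}{(6N-1)!!}=e^{(\varphi+o(1))N},$$
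where, by Stirling's formula,
$$\varphi=-\beta\ln\beta+5(1-\beta)\ln(1-\beta)-3(1-2\beta)\ln(1-2\beta)<0.368-1.455+1.051<0.$$
So the probability that such a set exists tends to~0. For fixed $g$, the probability that the resulting multigraph has no cycle of length less than $g$, loops and double edges included, tends to a positive constant~\cite{B80}. Hence there is a simple $6$-regular graph of girth at least $g$ whose independence number is less than $0.37$ times its order. One of its components, say $H$, has the same properties.

Let $G=H^{(4)}$ and $h=|V(H)|$. The graph $G$ is connected, has girth at least $5g$, and all its degrees are $2$ or $6$. In particular, it is twin-free. Since $H$ has $3h$ edges, $G$ has order $13h$. By Lemma~\ref{lem:subdivision},
$$\ID(G)>6h+0.63h=0.51\cdot13h.\qedhere$$
\end{proof}

The cycle $C_k$ with $k\geq4$ has an identifying code of size at most $(k+3)/2$~\cite{GMS06}, which is at most $0.51k$ when $k\geq150$. Thus, among graphs without leaves and of girth at least $g\geq150$, cycles do not have the largest ratio $\ID/n$.

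Foucaud and Lehtil\"a~\cite{FL22} also asked which graphs attain the bound of Theorem~\ref{thm:FL}(a). Lemma~\ref{lem:subdivision} shows that there are very many of them, even without leaves.

\begin{corollary}
Let $H$ be a connected bipartite graph with minimum degree at least~2 and a perfect matching. Then $\ID(H^{(4)})=|V(H^{(4)})|/2$.
\end{corollary}
\begin{proof}
The graph $H^{(4)}$ is connected, bipartite, twin-free and has no leaves, so Theorem~\ref{thm:FL}(a) gives the upper bound. The perfect matching implies $\alpha(H)\leq|V(H)|/2$, so Lemma~\ref{lem:subdivision} gives the lower bound.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}

We have shown that the largest lid-chromatic number of a chordal graph grows linearly with its clique number, with a constant between $2$ and $3$. Conjecture~\ref{conj} itself remains open. As explained in Section~\ref{sec:remarks}, our proof loses only because some markers are shared between several vertices. A proof of the conjecture along the same lines would have to choose the zones so that one colour can serve for all the markers of a vertex.

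For identifying codes, let $\rho(g)$ be the supremum of $\ID(G)/|V(G)|$ over all graphs of girth at least $g$ and minimum degree at least~2. This function is non-increasing, and Theorems~\ref{thm:FL}(b) and~\ref{thm:girth} place its limit between $0.51$ and $5/7$. We have not determined the limit. Lemma~\ref{lem:subdivision} suggests that this may be difficult, since it ties the limit to the smallest independence ratio of regular graphs of large girth.

Our examples depend on vertices of degree~2. They therefore say nothing about the question of Balbuena, Foucaud and Hansberg~\cite{BFH15}, who asked whether every graph of order $n$, girth at least~5 and minimum degree at least~3 has an identifying code of size at most $n/2$. Theorem~\ref{thm:girth} does show that the degree assumption in that question cannot be lowered to~2, however large the girth.

\begin{thebibliography}{99}

\bibitem{BFH15} C.~Balbuena, F.~Foucaud and A.~Hansberg. Locating-dominating sets and identifying codes in graphs of girth at least 5. \emph{Electron. J. Combin.} 22(2):P2.15, 2015.

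\bibitem{B80} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1:311--316, 1980.

\bibitem{B81} B.~Bollob\'as. The independence ratio of regular graphs. \emph{Proc. Amer. Math. Soc.} 83:433--436, 1981.

\bibitem{B72} J.~A. Bondy. Induced subsets. \emph{J. Combin. Theory Ser. B} 12:201--202, 1972.

\bibitem{CFHL24} D.~Chakraborty, F.~Foucaud, M.~A. Henning and T.~Lehtil\"a. Identifying codes in triangle-free graphs of bounded maximum degree. arXiv:2403.17877.

\bibitem{EGMOP12} L.~Esperet, S.~Gravier, M.~Montassier, P.~Ochem and A.~Parreau. Locally identifying coloring of graphs. \emph{Electron. J. Combin.} 19(2):P40, 2012.

\bibitem{FHLPP12} F.~Foucaud, I.~Honkala, T.~Laihonen, A.~Parreau and G.~Perarnau. Locally identifying colourings for graphs with given maximum degree. \emph{Discrete Math.} 312:1832--1837, 2012.

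\bibitem{FL22} F.~Foucaud and T.~Lehtil\"a. Revisiting and improving upper bounds for identifying codes. arXiv:2204.05250, 2022.

\bibitem{G74} F.~Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B} 16:47--56, 1974.

\bibitem{GPP13} D.~Gon\c{c}alves, A.~Parreau and A.~Pinlou. Locally identifying coloring in bounded expansion classes of graphs. \emph{Discrete Appl. Math.} 161:2946--2951, 2013.

\bibitem{GMS06} S.~Gravier, J.~Moncel and A.~Semri. Identifying codes of cycles. \emph{European J. Combin.} 27:767--776, 2006.

\bibitem{HLL23} P.~Herva, T.~Laihonen and T.~Lehtil\"a. Optimal local identifying and local locating-dominating codes. arXiv:2302.13351.

\bibitem{HJL24} O.~Hudry, V.~Junnila and A.~Lobstein. On Iiro Honkala's contributions to identifying codes. \emph{Fund. Inform.} 191:165--196, 2024.

\bibitem{KCL98} M.~G. Karpovsky, K.~Chakrabarty and L.~B. Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory} 44:599--611, 1998.

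\bibitem{P74} S.~Poljak. A note on stable sets and colorings of graphs. \emph{Comment. Math. Univ. Carolin.} 15:307--309, 1974.

\end{thebibliography}

\end{document}
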